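\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\primid}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\quadand}{\quad\text{and}\quad}
\renewcommand{\labelenumi}{(\roman{enumi})}

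\begin{document}

\title[Nodes of wild quotient singularities]
{Nodes in the dual graphs of wild quotient surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs for the theorems of Ito and Schr\"oer on wild quotient
surface singularities. The existence of a node in the dual graph follows by
extracting a root of one function and computing one length, in equal and mixed
characteristics alike. The diagonal quotients of Hermitian curves, which were
known to have at least two nodes, are resolved by blowing up points on a
Hirzebruch surface. This yields the entire dual graph, which has exactly four nodes.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

Let a finite group $G$ act on a regular local ring of dimension two, freely in
codimension one. The ring of invariants $R$ is a \emph{quotient singularity},
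said to be \emph{wild} when the residue characteristic divides the order of $G$.
Its most visible invariant is the \emph{dual graph} of the exceptional curves on a
resolution with simple normal crossings. This graph is a tree, and its vertices
with three or more neighbors are called \emph{nodes}. Over the complex numbers
there is at most one node, by Brieskorn's classification \cite{Brieskorn}.

Lorenzini, who investigated the wild case in \cite{Lorenzini}, asked whether the number
of nodes can then be zero, and whether it can exceed one. Ito and Schr\"oer
\cite{IS} showed that it is never zero, and gave examples in every characteristic
$p>0$ where it is at least two. The purpose of this article is to prove these
results, in their original generality, by simpler means. No result of \cite{IS}
is used. As in that paper, $R$ is complete with separably closed residue field,
and need not contain a field.

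\begin{maintheorem}[see Corollary \ref{one node}]
Every two-dimensional wild quotient singularity has a node in its dual graph.
\end{maintheorem}

This is \cite{IS}, Corollary 2.2. We also reprove the stronger Theorem 2.1 of
loc.\ cit., which gives the local fundamental group of a singularity resolved by
a chain of projective lines. The strategy, due to Artin \cite{Artin} and followed
in \cite{IS}, is to find a regular finite cover and apply purity. The work lies
in finding the cover. Ito and Schr\"oer construct a monomial basis of the cotangent
space and then invoke Kato's structure theory of log regular rings. We adjoin a
root of a single function, and regularity comes from the one inequality (\ref{count}).

The idea that curves attached to the two ends of the chain become coordinate
axes on a cyclic cover is not ours. It is classical over the complex numbers,
where Neumann and Wahl \cite{NW} generalized it widely, and it underlies
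Koll\'ar's treatment of chains as cyclic quotients in \cite{Kollar}, Section 3.3.
Our version needs no computation of the class group and no intersection theory
on the singular surface. In equal characteristic $p$ one can also reach the
theorem through $F$-regularity, by combining \cite{Hara} or \cite{KS} with \cite{CST}.

The examples with several nodes come from the \emph{Hermitian curves}
$$
C:\quad y^q-y=x^{q+1},
$$
where $q$ is a power of $p$. These carry an action of a group $G$ of order $q^3$,
and the diagonal quotient $G\backslash(C\times C)$ has a single singular point.

\begin{maintheorem}[see Theorem \ref{four nodes}]
On the minimal resolution of the singularity of $G\backslash(C\times C)$, the
exceptional divisor has simple normal crossings, and its dual graph has exactly
four nodes. In particular, it is not star-shaped.
\end{maintheorem}

The lower bound two is \cite{IS}, Theorem 6.1. Its proof, the only one we know of,
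identifies the generic fiber of a projection as a twisted form, resolves a singular
model of it through a series of non-normal hypersurfaces, and compares the outcome
with the quotient. This leaves the graph and the number of nodes undetermined.
We instead write down two invariants that generate the function field of the
quotient, and use \emph{both} projections at once. They become rational functions
on a Hirzebruch surface, and removing their base points produces the minimal
resolution itself. Only points on smooth surfaces are blown up, always in the
same pattern. For explicit resolutions of other classes of wild quotient
singularities, see Mitsui \cite{Mitsui}, Obus and Wewers \cite{OW}, and Lorenzini
and Schr\"oer \cite{LS}.

The remaining theorem in the introduction of \cite{IS} concerns cohomology. It
follows from a dimension count, without ramification groups or the trace formula:

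\begin{maintheorem}[see Theorem \ref{cohomology}]
For every prime $l\neq p$, the $G$-module $H^1(C,\QQ_l)$ is the sum of the
irreducible $\QQ_l$-representations that do not factor over $G^\ab$, each taken once.
\end{maintheorem}

Here is the plan of the article. Section \ref{Generalities} fixes conventions and
lists the standard facts we need. In Section \ref{Chains} we state the result on
local fundamental groups and deduce the existence of a node; the proof is given in
Section \ref{Covers}. Section \ref{Four} describes the dual graph and the function
field of the diagonal quotient, and Section \ref{Base points} constructs the resolution.
Section \ref{Cohomology} treats cohomology. The last three sections are independent
of the arguments in the first three.

%===========================================================
\section{Generalities on resolutions}
\label{Generalities}

Let $R$ be a complete normal local noetherian ring of dimension two, with field of
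fractions $K$. We assume that its residue field $k$ is separably closed, and write
$p\geq 1$ for the characteristic exponent of $k$. The \emph{local fundamental group}
$\pi_1^\loc(R)$ is the fundamental group of the punctured spectrum
$U=\Spec(R)\smallsetminus\{\maxid_R\}$.

Let $X\to\Spec(R)$ be a resolution, with reduced exceptional divisor
$E=E_1+\ldots+E_r$. As in \cite{IS}, Section 1, we speak of dual graphs under the
assumption that $E$ has simple normal crossings. This is understood over $k$: the
$E_i$ are smooth and meet transversally in rational points, at most two at a time.
Apart from the basic birational geometry of regular surfaces, we use two facts:

\begin{enumerate}
\item \emph{Purity.} If $R$ is regular, then $\pi_1^\loc(R)$ is trivial
(\cite{SGA2}, Expos\'e X, Theorem 3.4).
\item \emph{Lifting of divisors.} Since $R$ is henselian, every effective Cartier
divisor on $E$ supported in the smooth locus is the restriction of an effective
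Cartier divisor on $X$. In particular, $\Pic(X)\to\Pic(E)$ is surjective
(\cite{EGA}, 21.9.11 and 21.9.12).
\end{enumerate}

The following is well known (\cite{CS}, Theorem 1 and \cite{Lorenzini}, Theorem 2.8).
We recall the reason for convenience.

\begin{proposition}
\label{tree}
If $R$ is a quotient singularity, then the dual graph is a tree and $E_i\simeq\PP^1_k$ for all $i$.
\end{proposition}

\begin{proof}
Let $n$ be the order of the group. Regular local rings are factorial, so taking norms
shows that $n$ annihilates the class group of $R$. If $\shL\in\Pic(X)$ has degree zero
on each $E_i$, then $\shL^{\otimes n}$ is therefore given by a divisor supported on $E$,
which vanishes because the intersection matrix is negative definite. By (ii), the
integer $n$ annihilates $\Pic^0(E)$. This is the group of $k$-points of a semiabelian
variety of dimension $h^1(\O_E)$, and it would contain elements of each prime order
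$l\neq p$ if that dimension were positive. So $h^1(\O_E)=0$, which gives the assertion.
\end{proof}

%===========================================================
\section{Chains of projective lines}
\label{Chains}

One calls $R$ a \emph{Hirzebruch--Jung singularity} if it has a resolution on which
$E_1,\ldots,E_r$ form a chain of copies of $\PP^1_k$, with $E_i\cdot E_{i+1}=1$ and
$E_i^2=-s_i\leq-2$. Its \emph{type} is the reduced fraction
$$
\frac{m}{b}=s_1-\cfrac{1}{s_2-\cfrac{1}{\ddots-\cfrac{1}{s_r}}}.
$$

\begin{theorem}
\label{fundamental group}
Suppose $R$ is a Hirzebruch--Jung singularity of type $m/b$. Write $m=dm'$, where $d$
is a power of $p$ and $m'$ is prime to $p$. Then $\pi_1^\loc(R)\simeq\ZZ/m'\ZZ$.
\end{theorem}

Before proving this in the next section, we draw the main consequence.

\begin{corollary}
\label{one node}
If $R$ is a wild quotient singularity, then its dual graph has a node.
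\end{corollary}

\begin{proof}
The group $G$ acts freely on the punctured spectrum of the regular ring, so it is a
quotient of $\pi_1^\loc(R)$. Suppose there is no node. By Proposition \ref{tree}, the
divisor $E$ is a chain of projective lines, possibly empty. Contracting $(-1)$-curves
preserves this property, so $R$ is regular or a Hirzebruch--Jung singularity. By purity
or Theorem \ref{fundamental group}, the order of $G$ is prime to $p$, a contradiction.
\end{proof}

%===========================================================
\section{Regular covers}
\label{Covers}

Throughout this section, $R$ is a Hirzebruch--Jung singularity of type $m/b$. We begin
with a special case of a familiar property of rational singularities
(compare \cite{Lipman}, Theorem 12.1).

\begin{lemma}
\label{trivial}
An invertible sheaf $\shL$ on $X$ having degree zero on $E_1,\ldots,E_r$ is trivial.
\end{lemma}

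\begin{proof}
On a chain of projective lines, an invertible sheaf is trivial if all its degrees are
zero, and has $H^1=0$ if all its degrees are nonnegative. Since $E\cdot E_i\leq 2-s_i\leq 0$,
the latter applies to $\shL(-nE)|_E$ for every $n\geq 1$. So a nowhere vanishing section
of $\shL|_E$ lifts successively to all $nE$, and by the Theorem on Formal Functions to $X$.
The zero locus of the lift is proper over $R$ and misses the closed fiber, hence is empty.
\end{proof}

Pick two different rational points in the smooth locus of $E$, one on $E_1$ and one on
$E_r$, and lift them to prime divisors $E_0$ and $E_{r+1}$ on $X$. These prolong the chain
at both ends, and their images $D$ and $D'$ are different prime divisors on $\Spec(R)$.
Being proper and transversal to $E$, the curve $E_{r+1}$ is the spectrum of a discrete
valuation ring $V$ that is finite over $R$ and has residue field $k$.

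By the lemma, a divisor $\sum_{i=0}^{r+1}\lambda_iE_i$ is principal as soon as
$$
\lambda_{i-1}=s_i\lambda_i-\lambda_{i+1}\qquad(1\leq i\leq r).
$$
Here $(\lambda_r,\lambda_{r+1})$ may be prescribed at will. For the choice $(1,0)$ the
recursion evaluates the continued fraction, and gives $\lambda_0=m$. For the choice $(0,1)$
it gives some integer $\lambda_0=-c$. We thus obtain $f,h\in K^\times$ whose divisors
on $\Spec(R)$ are
$$
\divisor(f)=mD\quadand\divisor(h)=D'-cD.
$$
Moreover, $f\in R$ restricts to a uniformizer of $V$, because it has order one along $E_r$
and order zero along $E_{r+1}$. By the Nakayama Lemma, $R\to V$ is surjective. In other
words, $V=R/\primid$, where $\primid$ is the ideal of $D'$.

Now choose an $m$-th root $u$ of $f$, let $A$ be the integral closure of $R$ in the field
$K(u)$, and put $v=hu^c$. Since $R$ is complete, $A$ is a complete local ring finite over $R$.

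\begin{proposition}
\label{regular}
The ring $A$ is regular, with maximal ideal $(u,v)$ and residue field $k$.
Furthermore, $[K(u):K]=m$ and $A=R[u,v]$.
\end{proposition}

\begin{proof}
The element $g=v^m=h^mf^c$ lies in $K$ and has divisor $mD'$. So $f,g$ is a system of
parameters of $R$, and $u,v$ is one of $A$. The two-dimensional normal ring $A$ is
Cohen--Macaulay, hence $u$ is not a zero divisor on $B=A/vA$.

For each $a\in\primid$ we have $(a/v)^m=a^m/g\in R$, and thus $a\in vA$. Consequently
$B$ is a finite module over $V=R/\primid$. It is free, because the uniformizer $f=u^m$
acts injectively. Its rank is at most $[K(u):K]$, because $A_\primid$ is free of this rank
over the discrete valuation ring $R_\primid$. Taking lengths over $R$, we get
\begin{equation}
\label{count}
m\cdot\length(B/uB)=\length(B/fB)=\rank_V(B)\leq[K(u):K]\leq m.
\end{equation}
Hence equality holds throughout, and $A/(u,v)=B/uB=k$. It follows that
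$A=R[u,v]+\maxid_A^n$ for all $n$. Since $\maxid_A^n\subset\maxid_RA$ for large $n$,
the Nakayama Lemma gives $A=R[u,v]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fundamental group}]
The subfield $K'=K(u^d)$ has degree $m'$ over $K$, and is generated by an $m'$-th root
of $f$. Put $A'=A\cap K'$. Locally on the regular scheme $U$, the function $f$ is a unit
times an $m$-th power. As $R$ contains $1/m'$ and the $m'$-th roots of unity, $\Spec(A')$
restricts to a connected \'etale Galois cover of $U$ with group $\ZZ/m'\ZZ$. It remains
to see that every connected finite \'etale cover $U_1\to U$ has degree at most $m'$.

Choose a geometric point $\Spec(\Omega)\to U$ such that $\Omega$ has the same
characteristic as $k$. One may take it over the generic point if $R$ contains a field,
and over a prime of height one containing $p$ otherwise. It has $m'$ lifts to $\Spec(A')$.
Each of them has at most one lift to $\Spec(A)$, because $A=R[u,v]$ with $u^d,v^d\in A'$,
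and $d$-th roots in $\Omega$ are unique.

By Proposition \ref{regular} and purity, the punctured spectrum of $A$ is simply connected.
It thus admits a $U$-morphism to $U_1$, which is finite and dominant, hence surjective.
So our geometric point has at most $m'$ lifts to $U_1$.
\end{proof}

%===========================================================
\section{Diagonal quotients with four nodes}
\label{Four}

From now on, $k$ is an algebraically closed field of characteristic $p>0$, and $q>1$
is a power of $p$. The Hermitian curve $C:\ y^q-y=x^{q+1}$ is a smooth plane curve of genus
$q(q-1)/2$, with one point $\infty$ at infinity. Let $G$ be the group of the $q^3$ automorphisms
\begin{equation}
\label{action}
(x,y)\longmapsto(x+\alpha,\ y-\alpha^qx+\beta),\qquad
\alpha^{q^2}+\alpha=0,\quad\beta^q-\beta=\alpha^{q+1}.
\end{equation}
It fixes $\infty$ and acts freely elsewhere. So the diagonal action on $C\times C$ is free
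outside $(\infty,\infty)$, and the image $o$ of this point on the normal surface
$$
Y=G\backslash(C\times C)
$$
is a wild quotient singularity. To describe its resolution, we write $T$ and $W$ for
chains of projective lines with the following self-intersection numbers:
$$
T=(\underbrace{-2,\ldots,-2}_{q-1})\quadand
W=(\underbrace{-2,\ldots,-2}_{q-2},-3,\underbrace{-2,\ldots,-2}_{q-2}).
$$

\begin{theorem}
\label{four nodes}
The exceptional divisor on the minimal resolution of $o\in Y$ consists of projective lines
with simple normal crossings, and its dual graph is the one in Figure \ref{graph}.
There are exactly four nodes: the curve $N$, of valency $q+1$, and the curves $L,M_1,M_2$,
of valency three.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,fill,inner sep=1.8pt},
                    bx/.style={draw,rectangle,inner sep=3pt}]
\node[bx] (Ta) at (0,1) {$T$};
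\node at (0,0.1) {$\vdots$};
\node[bx] (Tb) at (0,-1) {$T$};
\node at (-1,0) {$q$ copies};
\node[vx,label=above:{$N$},label=below:{$-q$}] (N) at (1.7,0) {};
\node[vx,label=above:{$S$},label=below:{$-q-1$}] (S) at (3.1,0) {};
\node[vx,label=above:{$L$},label=below:{$-2$}] (L) at (4.5,0) {};
\node[bx] (W1) at (6,1.2) {$W$};
\node[bx] (W2) at (6,-1.2) {$W$};
\node[vx,label=above:{$M_1$},label=below:{$-2$}] (M1) at (7.4,1.2) {};
\node[vx,label=above:{$M_2$},label=below:{$-2$}] (M2) at (7.4,-1.2) {};
\node[vx,label=right:{$-q$}] (A1) at (8.9,1.8) {};
\node[vx,label=right:{$-q$}] (A2) at (8.9,-1.8) {};
\node[bx] (T1) at (8.9,0.6) {$T$};
\node[bx] (T2) at (8.9,-0.6) {$T$};
\draw (Ta)--(N) (Tb)--(N) (N)--(S) (S)--(L);
\draw (L)--(W1) (W1)--(M1) (M1)--(A1) (M1)--(T1);
\draw (L)--(W2) (W2)--(M2) (M2)--(A2) (M2)--(T2);
\end{tikzpicture}
\caption{The dual graph of $o\in Y$, with self-intersection numbers.
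Boxes stand for chains, attached at their ends.}
\label{graph}
\end{figure}

The proof, which is completed in the next section, starts with the function field.
Write $(x_1,y_1)$ and $(x_2,y_2)$ for the coordinates on the two factors, and set
$$
u=x_2-x_1,\qquad v=y_2-y_1+x_1^qu,\qquad \tau_i=x_i^{q^2}+x_i\quad(i=1,2).
$$
A glance at (\ref{action}) shows that these four functions are $G$-invariant.

\begin{proposition}
\label{function field}
We have $k(Y)=k(u,v)$, and
\begin{equation}
\label{first chart}
\tau_1=\frac{v^q-v-u^{q+1}}{u^q},\qquad
\tau_2=\tau_1+u^{q^2}+u=\frac{v^q-v+u^{q^2+q}}{u^q}.
\end{equation}
\end{proposition}

\begin{proof}
The equation of $C$ gives
$$
v^q-v=(x_1+u)^{q+1}-x_1^{q+1}+x_1^{q^2}u^q-x_1^qu=u^{q+1}+\tau_1u^q,
$$
and the formula for $\tau_2$ holds because $x^{q^2}+x$ is additive. The field $k(C\times C)$
arises from $k(u,v)$ by adjoining first $x_1$ and then $y_1$, which satisfy
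$x_1^{q^2}+x_1=\tau_1$ and $y_1^q-y_1=x_1^{q+1}$. Its degree over $k(u,v)$ is thus at most
$q^3=\ord(G)$, so $k(u,v)$ is the whole field of invariants.
\end{proof}

The relation between $u,v,\tau_1$ is the equation obtained in \cite{IS}, Proposition 7.2,
through the theory of twisted forms.

\begin{corollary}
\label{recognition}
Let $X$ be a smooth projective surface with function field $k(u,v)$ on which both $\tau_1$
and $\tau_2$ define morphisms to $\PP^1$. Then the birational map $X\dashrightarrow Y$ is a
morphism, and its fiber over $o$ is the locus $\tau_1=\tau_2=\infty$.
\end{corollary}

\begin{proof}
The morphism $(\tau_1,\tau_2):C\times C\to\PP^1\times\PP^1$ is finite and $G$-invariant.
Hence $Y$ is the normalization of $\PP^1\times\PP^1$ in $k(u,v)$, and $o$ is its only point
over $(\infty,\infty)$. Since $X$ is normal, $X\to\PP^1\times\PP^1$ factors over $Y$.
\end{proof}

%===========================================================
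\section{Elimination of base points}
\label{Base points}

A \emph{base point} of a rational function on a smooth surface is a point where it does not
define a morphism to $\PP^1$. We remove base points with a single construction, keeping
the names of curves for their strict transforms.

Let $a,b$ be local coordinates at a point $P$. The \emph{$n$-fold blowing-up along $b=0$}
consists in blowing up $P$, and then $n-1$ times the point where the newest exceptional
curve meets $b=0$. After $i$ steps, this point has local coordinates $a,b/a^i$.
So the curve $ab=0$ is replaced by a chain with simple normal crossings
$$
\{a=0\},\ B_1,\ \ldots,\ B_n,\ \{b=0\},\qquad\ord_{B_i}(a)=1,\quad\ord_{B_i}(b)=i.
$$
We have $B_n^2=-1$, and $B_i^2=-2$ for $i<n$. The self-intersection numbers of $a=0$ and
$b=0$ drop by $1$ and $n$, respectively.

\begin{lemma}
\label{monomial}
After the $n$-fold blowing-up, the function $b/a^n$ has no base point over $P$. It takes
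the value $\infty$ on $B_1,\ldots,B_{n-1}$, and maps $B_n$ isomorphically to $\PP^1$.
\end{lemma}

\begin{proof}
Its order along $B_i$ is $i-n$. Thus $B_n$ separates the poles from the zeros, and the
restriction to $B_n$ has just one zero, which is simple.
\end{proof}

For $n=q$, the effect on the locus where the function equals $\infty$ is to attach a chain $T$
to the curve $a=0$. One other kind of base point will occur, and it is removed by using the
construction three times.

\begin{lemma}
\label{cusp}
Let $s,w$ be local coordinates at $P$, let $\epsilon$ be a unit at $P$, and
$$
\tau=\frac{w^q-\epsilon s^{q^2-1}}{s^{q^2}}.
$$
There is a sequence of blowing-ups over $P$ that removes this base point of $\tau$ and lowers
the self-intersection of $s=0$ by one. Afterwards, the locus $\tau=\infty$ over $P$ consists
of a $(-2)$-curve $M$ with three branches: a chain $W$ joining it to $s=0$, a single
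$(-q)$-curve, and a chain $T$.
\end{lemma}

\begin{proof}
Write $\tau=(\mu-\epsilon)/s$ with $\mu=w^q/s^{q^2-1}$.

First make the $q$-fold blowing-up along $w=0$, and call the exceptional curves
$A_1,\ldots,A_q$. The order of $\mu$ along $A_i$ is $qi-q^2+1$, which is negative for $i<q$
and equals one for $i=q$. So the only base point of $\mu$ over $P$ is $A_{q-1}\cap A_q$.
There $a=s^q/w$ and $b=w/s^{q-1}$ are local equations for $A_{q-1}$ and $A_q$, and
$$
\mu=b/a^{q-1}\quadand s=ab.
$$

Next make the $(q-1)$-fold blowing-up of this point along $A_q$, with exceptional curves
$B_1,\ldots,B_{q-1}$, and put $M=B_{q-1}$. The fiber over $P$ is now the chain
$$
\underbrace{A_1,\ldots,A_{q-1},B_1,\ldots,B_{q-2}}_{W},\ M,\ A_q,
\qquad M^2=-1,\quad A_q^2=-q,
$$
and $\ord_M(s)=q$. By Lemma \ref{monomial}, the function $\mu$ has no base point on this
fiber. It equals $\infty$ on $W$, vanishes on $A_q$, and is a coordinate on $M$.

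Hence $\mu$ takes the value $\epsilon(P)\neq 0$ at exactly one point $Q$ of the fiber, and $M$
is the only component through $Q$. At all other points of the fiber, $1/\tau=s/(\mu-\epsilon)$
is regular and vanishes. At $Q$, the function $\mu-\epsilon$ and a local equation $a'$ for $M$
are local coordinates, and $s$ is a unit times $a'^q$. So $\tau=b'/a'^q$ in suitable local
coordinates $a',b'$. By Lemma \ref{monomial}, a final $q$-fold blowing-up removes this base
point. It attaches a chain $T$ to $M$, and turns $M$ into a $(-2)$-curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four nodes}]
Consider the Hirzebruch surface glued from two copies of $\AA^1\times\PP^1$, with coordinates
$(u,v)$ and $(s,w)=(1/u,\,v/u^{q+1})$. It contains the chain of projective lines
$$
N=\{u=0\},\qquad S=\{v=\infty\}\cup\{w=\infty\},\qquad L=\{s=0\},
$$
where $S$ is the section at infinity, each equation being read in its own chart.
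We have $N^2=L^2=0$ and $S^2=-q-1$. On the second chart, (\ref{first chart}) becomes
\begin{equation}
\label{second chart}
\tau_1=\frac{w^q-(w+1)s^{q^2-1}}{s^{q^2}},\qquad
\tau_2=\frac{(w+1)^q-ws^{q^2-1}}{s^{q^2}}.
\end{equation}
Both functions are regular outside $N\cup S\cup L$. The numerators in (\ref{first chart})
and (\ref{second chart}) are monic of degree $q$ in $v$ and $w$, respectively, so both functions
are defined and equal to $\infty$ at every point of $S$. The same holds on $N$ and $L$,
except where a numerator vanishes. This happens at the following points.

\medskip
\emph{The $q$ points on $N$ with $v\in\FF_q$.} Here $u$ and $b=v^q-v-u^{q+1}$ are local
coordinates, $\tau_1=b/u^q$, and $\tau_2-\tau_1$ is regular. So Lemma \ref{monomial} removes
the base point for both functions. Altogether, the locus $\tau_1=\tau_2=\infty$ acquires $q$
chains $T$ attached to $N$, and $N^2$ becomes $-q$.

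\medskip
\emph{The points $P_1,P_2\in L$ with $w=0$ and $w=-1$.} At $P_i$, the function $\tau_i$ has the
form treated in Lemma \ref{cusp}, with $w+1$ in place of $w$ for $i=2$. The other function is
defined at $P_i$ with value $\infty$, and so equals $\infty$ on every curve over $P_i$.
Applying the lemma at both points, we obtain the two branches to the right of $L$ in
Figure \ref{graph}, and $L^2$ becomes $-2$.

\medskip
On the resulting surface $X$, both functions are morphisms, and the locus $\tau_1=\tau_2=\infty$
is the configuration of Figure \ref{graph}. It has simple normal crossings, being part of the
total transform of $N\cup S\cup L$. By Corollary \ref{recognition}, it is the exceptional divisor
of a resolution of $o\in Y$. It contains no $(-1)$-curve, so this resolution is the minimal one.
\end{proof}

For comparison with \cite{IS}, one may pass to the relatively minimal model of $\tau_1$. In the
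fiber over $\infty$, this contracts all curves over $P_2$, then $L$, and then the first $q-2$
curves of the remaining chain $W$. What is left has two nodes and $q^2+q+2$ components. For $q=2$
it is the fiber of type ${\rm I}_3^*$ found in \cite{IS}, Proposition 8.1. For $q>2$, the
computation in Section 8 of loc.\ cit.\ gives $q-2$ components fewer. The difference comes from
the second chart in its Step 3, which has an equation of the form $ab^q=(\text{unit})\cdot c^{q-1}$
and is still singular. The additional curves lie on the chain between the two nodes, so they do not
affect the conclusion about nodes drawn there.

%===========================================================
\section{Cohomology of Hermitian curves}
\label{Cohomology}

We keep the curve $C$ and the group $G$ of Section \ref{Four}. The scaling automorphisms used
below also appear in the proof of \cite{IS}, Theorem 11.1.

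\begin{theorem}
\label{cohomology}
Let $l\neq p$ be a prime. An irreducible representation of $G$ over $\QQ_l$ occurs in
$H^1(C,\QQ_l)$ if and only if it does not factor over $G^\ab$, and then it occurs once.
\end{theorem}

\begin{proof}
Let $Z\simeq\FF_q$ be the central subgroup given by $\alpha=0$ in (\ref{action}). The commutator
of two elements with parameters $\alpha,\alpha'$ is, up to sign, $\alpha^q\alpha'-\alpha\alpha'^q\in Z$.
For fixed $\alpha\neq 0$, this is additive in $\alpha'$ and vanishes for at most $q$ of the $q^2$
values of $\alpha'$, so it takes all values in $Z$. Thus $G^\ab=G/Z$, and each $g\notin Z$ is
conjugate to $zg$ for all $z\in Z$.

Consider an irreducible representation over $\bar{\QQ}_l$ on which $Z$ acts by a character
$\chi\neq 1$. By the preceding paragraph, its trace vanishes outside $Z$. The orthogonality
relations then show that it has dimension $q$ and is determined by $\chi$.

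The space $H=H^1(C,\bar{\QQ}_l)$ has dimension $q(q-1)$, and $H^Z=0$ because $Z\backslash C=\PP^1$.
The automorphisms $(x,y)\mapsto(\zeta x,\zeta^{q+1}y)$ with $\zeta\in\FF_{q^2}^\times$ normalize $Z$
and act on it through all scalars in $\FF_q^\times$. So they permute the $q-1$ eigenspaces
$H_\chi$, $\chi\neq 1$, transitively. Each $H_\chi$ thus has dimension $q$, and is the irreducible
representation belonging to $\chi$. This proves the assertion over $\bar{\QQ}_l$. It follows over
$\QQ_l$, since $Z$-invariants and spaces of $G$-homomorphisms commute with extension of scalars,
and a repeated summand would remain repeated.
\end{proof}

%===========================================================
\end{document}
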